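\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathfrak D}
\newcommand{\PP}{\mathbb P_k^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\uv}{\underline v}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[$F$-rationality in complexity one]{$F$-rationality of rational singularities with a torus action of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibata proved that a two-dimensional graded ring with a rational singularity is $F$-rational once the characteristic $p$ is large compared with its multiplicity $m$. We extend this theorem to varieties of any dimension with a torus action of complexity one, and we show that the optimal condition is $p>\max\{5,2m-1\}$. More strongly, it suffices that $p>\max\{5,2r+1\}$, where $r$ is the Cohen--Macaulay type.
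\end{abstract}

\maketitle

\section{Introduction}

Rational singularities and $F$-rational rings are closely related. In \cite{Sm}, Smith proved that $F$-rationality implies pseudo-rationality. In \cite{H} and \cite{MS}, Hara and Mehta--Srinivas proved that a rational singularity of characteristic zero becomes $F$-rational modulo every sufficiently large prime. The primes to be excluded depend on the singularity, and one would like to bound them by a simple numerical invariant.

In \cite{HW}, Hara and Watanabe found a numerical criterion for $F$-rationality of normal graded rings of dimension two. Using it, Shibata \cite[Theorem 1.3]{Sh} showed that for each $m$ there is a number $p(m)$ such that every two-dimensional graded rational singularity of multiplicity $m$ and characteristic $p\ge p(m)$ is $F$-rational. The proof gives no value for $p(m)$, but the values $p(3)=7$ and $p(4)=11$ are obtained by a classification \cite[Theorem 1.4]{Sh}. It is also observed in \cite[Remark 4.8]{Sh} that the theorem is false for $\mathbb N$-graded rings of dimension three.

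There is another way to pass to higher dimensions. An effective action of a torus $T$ on a normal variety $X$ has \emph{complexity} $\dim X-\dim T$. We call the local ring of $X$ at a closed point a \emph{singularity of complexity one} if this number is one. Two-dimensional normal graded rings give the first examples. In characteristic zero, Liendo and S\"u\ss\ \cite{LS} determined when a singularity of complexity one is rational. In characteristic $p$, Achinger, Ilten and S\"u\ss\ \cite{AIS} characterized the $F$-split and the $F$-regular varieties of complexity one. This suggests the following question.

\begin{quest}\label{question}
Does Shibata's theorem hold for singularities of complexity one of arbitrary dimension? If so, what is the best value of $p(m)$?
\end{quest}

We answer both parts. The bound is independent of the dimension, and the multiplicity $e(A)$ can be replaced by the Cohen--Macaulay type $r(A)$.

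\begin{thm}\label{main}
Let $A$ be a rational singularity of complexity one. If
\[p>\max\{5,\,2r(A)+1\},\]
then $A$ is $F$-rational.
\end{thm}

The conclusion can fail for $p=5$ and $r(A)=1$, and for $p=2r(A)+1$ with $p$ any odd prime. Since $r(A)\le e(A)-1$ unless $A$ is regular, Theorem \ref{main} also gives a bound in terms of the multiplicity. We show that this bound is exact for every multiplicity.

\begin{thm}\label{main2}
For an integer $m\ge 2$, the following conditions are equivalent.
\begin{enumerate}
\item Every rational singularity of complexity one over $k$ with multiplicity $m$ is $F$-rational.
\item $p>\max\{5,\,2m-1\}$.
\end{enumerate}
Furthermore, if $(2)$ fails and $m\le p+1$, then $(1)$ fails in every dimension $d\ge 3$.
\end{thm}

By Bertrand's postulate, the last assertion applies to the largest prime violating $(2)$. Hence the least prime greater than $\max\{5,2m-1\}$ serves as $p(m)$ in all dimensions, and in each dimension $d\ge3$ no smaller prime does. The range of the complexity cannot be enlarged either, because in complexity two there are counterexamples of multiplicity three in every characteristic (Remark \ref{complexity two}).

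The usual reductions to dimension two do not give these results. General hyperplane sections preserve $e$ and $r$, so they cannot lead to a rational surface singularity when $e>r+1$. Restricting a multigrading to a ray gives a two-dimensional graded ring, but loses control of the multiplicity. We argue directly with the canonical module. As in \cite{HW}, a failure of $F$-rationality produces an exact differential form on $\PP$. We multiply this form by elements of the ring and use rationality to show that the ring has very few elements of small degree. The canonical module has many elements of small degree, so it needs many generators.

Section 2 collects the facts that we use on $F$-rational rings, fractions and torus actions. Section 3 gives a criterion for $F$-rationality in complexity one. In Section 4 we count generators of the canonical module and reduce the problem to divisors with three fractional points. Section 5 treats these divisors and proves Theorem \ref{main}. In Section 6 we construct examples and prove Theorem \ref{main2}.

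\begin{conventions}
We fix an algebraically closed field $k$ of characteristic $p>0$. All rings are essentially of finite type over $k$, and all points are closed. We write $\{x\}=x-\lfloor x\rfloor$. For a $\mathbb Q$-divisor $D=\sum D_PP$ on a curve, $s(D)$ is the number of points $P$ with $D_P\notin\mathbb Z$. We write $D\sim D'$ if $D-D'$ is the divisor of a rational function.
\end{conventions}

\section{Preliminaries}
In this section we fix definitions and recall the results on which the proofs depend.

\subsection{$F$-rational rings and rational singularities}
A ring is \emph{$F$-rational} if all parameter ideals of its localizations at maximal ideals are tightly closed. For rational singularities we use the notion called pseudo-rationality in \cite{LT}.

\begin{defn}
A normal local ring $A$ is a \emph{rational singularity} if it is Cohen--Macaulay and $f_*\omega_Y=\omega_A$ for every proper birational morphism $f:Y\to\Spec A$ with $Y$ normal.
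\end{defn}

In dimension two this is the usual notion. In any dimension, it holds if $A$ is Cohen--Macaulay and has a resolution $f$ with $Rf_*\OO_Y=\OO_{\Spec A}$.

We denote by $\Phi:\omega_R\to\omega_R$ the trace of Frobenius. It is additive and satisfies $\Phi(h^p\theta)=h\Phi(\theta)$. A submodule $N\subset\omega_R$ is \emph{stable} if $\Phi(N)\subset N$.

\begin{thm}[{\cite{Sm}; see also \cite[Section 8]{ST}}]\label{Smith}
An $F$-rational local ring is a rational singularity. A Cohen--Macaulay domain $R$ is $F$-rational if and only if $0$ and $\omega_R$ are the only stable submodules of $\omega_R$.
\end{thm}

\begin{rem}\label{type}
The type $r(A)$ of a Cohen--Macaulay local ring $A$ is the minimal number of generators of $\omega_A$. If $Q$ is a minimal reduction of the maximal ideal, then $A/Q$ has length $e(A)$ and its socle has length $r(A)$. Thus $r(A)\le e(A)-1$ if $A$ is not regular. Equality holds for a non-regular rational surface singularity, since its embedding dimension is $e(A)+1$ by \cite{Ar}.
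\end{rem}

\subsection{Fractions}
We need two facts from elementary number theory. The first is the terminal lemma, which classifies three-dimensional terminal cyclic quotient singularities.

\begin{lem}[\cite{Wh}, \cite{MoS}]\label{terminal}
Let $n_1,n_2,n_3$ be integers prime to $p$ such that $\sum_{i=1}^3\{jn_i/p\}>1$ for all $0<j<p$. Then the sum of two of the $n_i$ is divisible by $p$.
\end{lem}

The second is the basic property of Farey sequences.

\begin{lem}[{\cite[Theorem 28]{HaWr}}]\label{Farey}
Consider the reduced fractions in $[0,1]$ with denominator at most $n$. If two of them are consecutive and have denominators $q$ and $q'$, then their distance is $1/(qq')$.
\end{lem}

\subsection{Altmann--Hausen construction}
Let $M$ be a lattice, $\Sigma\subset M_{\mathbb Q}$ a polyhedral cone with non-empty interior $\Sigma^\circ$, and $C$ a smooth curve. A \emph{polyhedral divisor} is a map
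\[\DD(w)=\sum_{P\in C}\DD_P(w)P\qquad(w\in\Sigma),\]
where each $\DD_P:\Sigma\to\mathbb Q$ is the minimum of finitely many linear functions, and $\DD_P=0$ for almost all $P$. Thus $\DD(w+w')\ge\DD(w)+\DD(w')$. If $C$ is projective, we require that $\DD(w)$ be semiample for $w\in\Sigma$ and of positive degree for $w\in\Sigma^\circ$. We put
\[R(C,\DD)=\bigoplus_{w\in\Sigma\cap M}H^0(C,\OO_C(\lfloor\DD(w)\rfloor))\chi^w.\]
The next theorem generalizes the Pinkham--Demazure construction. It is proved in characteristic zero in \cite{AH}, and over any field in \cite{La}.

\begin{thm}[{\cite[Theorem 4.3]{La}}]\label{AH}
The normal affine varieties with an effective action of $\Spec k[M]$ of complexity one are exactly the varieties $X=\Spec R(C,\DD)$.
\end{thm}

Let $\widetilde X=\Spec_C\bigoplus_w\OO_C(\lfloor\DD(w)\rfloor)\chi^w$, and let $\pi:\widetilde X\to X$ be the natural birational morphism. It is an isomorphism if $C$ is affine. If $C$ is projective, semiampleness shows that each homogeneous local section of $\OO_{\widetilde X}$ has a power in $\OO_C\cdot R(C,\DD)$. Hence $\widetilde X\to X\times C$ is finite and $\pi$ is proper.

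Over a neighborhood of $P\in C$, a local parameter at $P$ makes $\widetilde X$ \'etale over the toric variety whose monomials are the lattice points of the cone
\[\{(w,i)\in\Sigma\times\mathbb Q\mid i+\DD_P(w)\ge0\}.\]
Toric varieties are $F$-rational, and therefore so is $\widetilde X$. The canonical module of a toric ring is spanned by the interior monomials \cite[Theorem 6.3.5]{BH}. This gives
\begin{equation}\label{omega}
\omega_{\widetilde X}=\bigoplus_{w\in\Sigma^\circ\cap M}\omega_C(\lceil\DD(w)\rceil)\chi^w.
\end{equation}
Here $\alpha\chi^w$ stands for the wedge product of $\chi^w\alpha$ with the standard invariant volume form of the torus. In this notation $\Phi(\alpha\chi^{pw})=\mathcal C(\alpha)\chi^w$, where $\mathcal C$ is the Cartier operator of $C$, and $\Phi$ vanishes in degrees outside $pM$.

Suppose that $C$ is projective. Then the invariant functions on $X$ are constant, so $X$ has a unique closed orbit. This orbit lies in every non-empty invariant closed subset. Consequently, a finitely generated graded module which vanishes at a point of the closed orbit is zero.

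In characteristic zero, the following criterion is contained in \cite{LS}.

\begin{prop}\label{rational}
Let $R=R(C,\DD)$ with $C$ projective, and let $A$ be the local ring at a point of the closed orbit. Then $A$ is a rational singularity if and only if $C\cong\PP$ and
\begin{equation}\label{rat}
\deg\lfloor\DD(w)\rfloor\ge-1\quad\text{for all }w\in\Sigma\cap M.
\end{equation}
In this case $R$ is Cohen--Macaulay, $\omega_R=H^0(\widetilde X,\omega_{\widetilde X})$, and $\omega_R$ is generated by $r(A)$ homogeneous elements.
\end{prop}

\begin{proof}
The divisors $\lceil\DD(w)\rceil$ in \eqref{omega} have positive degree, so $R^i\pi_*\omega_{\widetilde X}=0$ for $i>0$. By Grothendieck duality, $\OO_X\to R\pi_*\OO_{\widetilde X}$ is then dual to the trace map $\pi_*\omega_{\widetilde X}[\dim X]\to\omega_X^\bullet$. Hence it is an isomorphism at a point if and only if $X$ is Cohen--Macaulay and $\pi_*\omega_{\widetilde X}=\omega_X$ at that point. The latter condition is equivalent to rationality, because $\widetilde X$ has rational singularities and every proper birational model is dominated by one which also dominates $\widetilde X$.

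Thus $A$ is rational if and only if the graded module
\[H^1(\widetilde X,\OO_{\widetilde X})=\bigoplus_{w\in\Sigma\cap M}H^1(C,\OO_C(\lfloor\DD(w)\rfloor))\chi^w\]
is zero. This is the stated condition. Finally, homogeneous elements which give a basis of $\omega_A\otimes_Ak$ generate $\omega_R$, since the quotient by them is graded and vanishes at our point.
\end{proof}

\section{$F$-rationality of $R(\PP,\DD)$}

In this section we express $F$-rationality by means of the Cartier operator. For a non-zero rational $1$-form $\alpha$ on $\PP$, put $\nu_P(\alpha)=\ord_P(\alpha)+1$. Then $\sum_P(\nu_P(\alpha)-1)=-2$. For a $\mathbb Q$-divisor $D$, put
\[W(D)=H^0(\PP,\omega_{\PP}(\lceil D\rceil))=\{\alpha\mid\nu_P(\alpha)+D_P>0\text{ for all }P\}\cup\{0\}.\]
The following lemma is the part of the method of \cite{HW} that we need.

\begin{lem}\label{exact form}
If $\mathcal C:W(pD)\to W(D)$ is not surjective, then there is a non-zero rational $1$-form $\eta_0$ such that
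\[\nu_P(\eta_0)\ge pD_P\quad\text{and}\quad p\nmid\nu_P(\eta_0)\quad\text{for all }P.\]
In particular, $p\deg D\le s(D)-2$.
\end{lem}

\begin{proof}
There is an exact sequence of sheaves of abelian groups
\[0\to\OO(-\lceil D\rceil)\xrightarrow{\ f\mapsto f^p\ }\OO(-\lceil pD\rceil)\xrightarrow{\ d\ }\mathcal B\to0,\]
where $\mathcal B$ is a subsheaf of the sheaf of rational $1$-forms. By Serre duality, the first map is not injective on $H^1$. Hence $\mathcal B$ has a non-zero global section $\eta_0$. Near $P$ we have $\eta_0=df$, where $f=\sum_{i\ge pD_P}c_iz^i$ in a local parameter $z$. The number $\nu_P(\eta_0)$ is the least $i$ with $ic_i\ne0$, which proves the first assertion. If $D_P\in\mathbb Z$, it follows that $\nu_P(\eta_0)-1\ge pD_P$. Summing over all $P$ gives $-2\ge p\deg D-s(D)$.
\end{proof}

For two-dimensional graded rings, the next proposition is a special case of the criterion of Fedder and Watanabe \cite{FW}.

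\begin{prop}\label{criterion}
Suppose that $R=R(\PP,\DD)$ satisfies \eqref{rat}, and let $A$ be the local ring at a point of the closed orbit. The following conditions are equivalent.
\begin{enumerate}
\item $R$ is $F$-rational.
\item $A$ is $F$-rational.
\item $\Phi$ is surjective, that is, $\mathcal C:W(p\DD(u))\to W(\DD(u))$ is surjective for every $u\in\Sigma^\circ\cap M$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). The image of $\Phi$ is a non-zero graded stable submodule, so (2) implies (3) by Theorem \ref{Smith}.

Assume (3), and let $N\ne0$ be a stable submodule of $\omega_R$. Choose a homogeneous element $c\neq0$ such that $R[c^{-1}]$ is regular. Then $N[c^{-1}]=\omega_R[c^{-1}]$. Replacing $c$ by a power, we may assume that $c\,\omega_R\subset N$. Write $c=f\chi^w$. Fix $u\in\Sigma^\circ\cap M$, and for $n\gg0$ put
\[D=\DD(u),\qquad D_n=\DD(u-p^{-n}w)-p^{-n}\dv f.\]
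Then $N\supset c\,(\omega_R)_{p^nu-w}=W(p^nD_n)\chi^{p^nu}$. Since $\dv f+\DD(w)\ge0$, we have $D_n\le D$. Moreover $D_n\to D$, and all the $D_n$ are supported on a fixed set of, say, $s$ points.

Choose $l$ with $p^l\deg D>s$. Then choose $n>l$ so large that $p^l\deg D_n>s$ and $\lceil p^lD_n\rceil=\lceil p^lD\rceil$. By Lemma \ref{exact form}, the map $\mathcal C:W(p^{i+1}D_n)\to W(p^iD_n)$ is surjective for $i\ge l$. Hence $N\supset W(p^lD)\chi^{p^lu}$. Applying (3) repeatedly, we obtain $N\supset W(D)\chi^u$. Therefore $N=\omega_R$, and $R$ is $F$-rational by Theorem \ref{Smith}.
\end{proof}

\section{Generators of the canonical module of $R(\PP,\DD)$}\label{counting}

In this section we assume that $R=R(\PP,\DD)$ satisfies \eqref{rat} and is not $F$-rational, and we estimate the number of generators of $\omega=\omega_R$.

Fix a set $B$ of $r$ non-zero homogeneous generators of $\omega$. By Proposition \ref{criterion}, some $\alpha_1\in B$ is not in the image of $\Phi$. Put
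\[u=\deg\alpha_1,\qquad D=\DD(u),\qquad\eta=\eta_0\chi^{-pu},\]
where $\eta_0$ is given by Lemma \ref{exact form}. For each $P$, choose a linear function $L_P$ on $M_{\mathbb Q}$ with $L_P\ge\DD_P$ on $\Sigma$ and $L_P(u)=D_P$. We write $w\preceq w'$ if $w'-w\in\Sigma$.

By a \emph{function} we mean an element $h=f\chi^w$ with $f\in k(\PP)^\times$ and $w\in M$. By a \emph{form} we mean an element $\theta=\alpha\chi^w$ with $\alpha$ a non-zero rational $1$-form. We put
\[v_P(h)=\ord_Pf+L_P(w),\qquad v_P(\theta)=\nu_P(\alpha)+L_P(w).\]
For $w\in\Sigma$ we define $\uv_P$ in the same way, with $\DD_P$ in place of $L_P$. On products, $v_P$ is additive and $\uv_P$ is superadditive. We have $\uv_P\le v_P$, with equality in the degrees $ju$ for $j\ge0$. Moreover,
\begin{align*}
h\in R&\iff w\in\Sigma\text{ and }\uv_P(h)\ge0\text{ for all }P,\\
\theta\in\omega&\iff w\in\Sigma^\circ\text{ and }\uv_P(\theta)>0\text{ for all }P.
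\end{align*}

\begin{rem}\label{one-dimensional}
A form $\theta$ of degree $w\in\Sigma^\circ$ spans $\omega_w$ if and only if $0<\uv_P(\theta)\le1$ for all $P$. Indeed, both conditions say that $\theta$ is a nowhere vanishing section of $\omega_{\PP}(\lceil\DD(w)\rceil)$. In this case $\theta\in R\beta$ for some $\beta\in B$.
\end{rem}

We have $v_P(\eta)\ge0$ for all $P$. Put
\[S=\{P\mid v_P(\eta)=0\}.\]
By Lemma \ref{exact form}, $D_P$ has denominator exactly $p$ for every $P\in S$. The next lemma is our main tool.

\begin{lem}\label{key}
Let $h$ be a function such that $w=pu-\deg h$ lies in $\Sigma$.
\begin{enumerate}
\item There is a point $P$ with $v_P(h\eta)\le0$.
\item If $h\in R$, there is a point $P\in S$ with $v_P(h)=0$ and $L_P(w)=\DD_P(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h\eta=\alpha\chi^{-w}$. If $\nu_P(\alpha)>\DD_P(w)$ for all $P$, then $\dv\alpha\ge\lfloor\DD(w)\rfloor$. This contradicts \eqref{rat}, since $\dv\alpha$ has degree $-2$. Hence for some $P$ we have
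\[v_P(h)+v_P(\eta)+\bigl(L_P(w)-\DD_P(w)\bigr)=\nu_P(\alpha)-\DD_P(w)\le0.\]
The third summand on the left is non-negative, which gives (1). If $h\in R$, all three summands are non-negative, which gives (2).
\end{proof}

\begin{rem}
Taking $h=1$, we see that $S\ne\emptyset$. Thus a ring $R(\PP,\DD)$ satisfying \eqref{rat} is $F$-rational if the coefficients of all $\DD(w)$, $w\in\Sigma^\circ\cap M$, have denominators prime to $p$. This extends \cite[Theorem 1.2]{Sh} to every dimension.
\end{rem}

\begin{lem}\label{count}
\begin{enumerate}
\item For $0<j<p$, we have $\deg\lfloor jD\rfloor=-1$ and $\dim\omega_{ju}=s(jD)-2$.
\item $\sum_{j=1}^{p-1}\dim\omega_{ju}\le r\,|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A function $h$ of degree $ju$ has $v_P(h)\notin\mathbb Z$ for all $P\in S$. Hence $R_{ju}=0$ by Lemma \ref{key}, and $\deg\lfloor jD\rfloor=-1$ by \eqref{rat}. Therefore $\deg\lceil jD\rceil=s(jD)-1$. This degree is positive, and the formula for $\dim\omega_{ju}$ follows.

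(2) Let $b$ be the degree of a member of $B$. The sets
\[S_j=\{P\in S\mid L_P(ju-b)\in\mathbb Z\}\qquad(0<j<p)\]
are pairwise disjoint. For $h\in R_{ju-b}$, the condition $v_P(h)>0$ is automatic if $P\in S\setminus S_j$, and it imposes at most one linear condition if $P\in S_j$. By Lemma \ref{key}, no non-zero $h$ satisfies all these conditions. Hence $\dim R_{ju-b}\le|S_j|$, and $\sum_{j=1}^{p-1}\dim R_{ju-b}\le|S|$. Now sum over $B$.
\end{proof}

Once three points $P_1,P_2,P_3$ are fixed, we abbreviate the subscript $P_i$ to $i$ and write $v=(v_1,v_2,v_3)$.

\begin{prop}\label{three points}
Suppose that $r<(p-1)/2$. Then there are distinct points $P_1,P_2,P_3$, rational numbers $\delta_1,\delta_2,\delta_3$ and an integer $a$ such that
\begin{gather*}
D\sim\delta_1P_1-\delta_2P_2+\delta_3P_3,\qquad 0<\delta_1\le\frac ap\le\delta_2<1,\qquad0<\delta_3\le\frac1p,\\
v(\eta)=(a-p\delta_1,\ p\delta_2-a,\ 1-p\delta_3).
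\end{gather*}
The denominators $q_1,q_2$ of $\delta_1,\delta_2$ satisfy $q_1\le q_2$, and for $i=1,2$ we have
\begin{equation}\label{neighbor}
\Bigl|\delta_i-\frac ap\Bigr|=\frac1{pq_i}\quad\text{if }q_i<p.
\end{equation}
\end{prop}

\begin{proof}
Let $s=s(D)$. Since $\deg D>0$, Lemma \ref{exact form} gives $s\ge3$. If $D_P\notin\mathbb Z$, then $jD_P\notin\mathbb Z$ for at least half of the integers $0<j<p$, and for all of them if $P\in S$. By Lemma \ref{count},
\[r\,|S|\ge(p-1)\Bigl(|S|+\frac{s-|S|}2-2\Bigr)=\frac{p-1}2\,(|S|+s-4).\]
As $S\neq\emptyset$ and $r<(p-1)/2$, we conclude that $s=3$.

Choose $f$ such that $D'=D+\dv f$ is supported on the three fractional points $P_1,P_2,P_3$. The integers $n_i=\nu_{P_i}(f^p\eta_0)$ are prime to $p$, and $D^+=\sum(n_i/p)P_i$ satisfies $D^+\ge D'$. By Lemma \ref{exact form}, $f^p\eta_0$ is regular at all other points. Hence
\[0<p\deg D\le n_1+n_2+n_3\le1,\]
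so $n_1+n_2+n_3=1$. For $0<j<p$ we obtain
\[\deg\lfloor jD^+\rfloor+\deg\lfloor(p-j)D^+\rfloor=\sum_i(n_i-1)=-2.\]
Both terms on the left are at least $-1$, so both equal $-1$. Therefore
\begin{equation}\label{floors}
\lfloor jD^+\rfloor=\lfloor jD'\rfloor\quad\text{and}\quad\sum_i\{jn_i/p\}=1+j/p\qquad(0<j<p).
\end{equation}

By Lemma \ref{terminal}, we can number the points so that $p$ divides $n_1+n_2$ and the denominator of $D_{P_1}$ is at most that of $D_{P_2}$. Changing $f$, we may assume that $(n_1,n_2,n_3)=(a,-a,1)$ with $0<a<p$. Write $D'=\delta_1P_1-\delta_2P_2+\delta_3P_3$. The formula for $v(\eta)$ is then clear, and the inequalities for the $\delta_i$ follow from $D'\le D^+$ and $\lfloor D'\rfloor=\lfloor D^+\rfloor$.

Let $i\in\{1,2\}$. By \eqref{floors}, no fraction with denominator less than $p$ lies strictly between $\delta_i$ and $a/p$. No fraction with denominator $p$ does either, since $\deg D>0$ gives $\delta_2-\delta_1<1/p$. Now \eqref{neighbor} follows from Lemma \ref{Farey}.
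\end{proof}

\section{$F$-rationality of rational singularities of complexity one}

In this section we prove Theorem \ref{main}. We keep the setting of Section \ref{counting}, and we assume in addition that
\begin{equation}\label{assumption}
p\ge7\quad\text{and}\quad r\le\frac{p-3}2.
\end{equation}
Our aim is to reach a contradiction. In the notation of Proposition \ref{three points}, put $q=q_1$ and
\[J=\{j\mid 0<j<p,\ q_1\nmid j,\ q_2\nmid j\}.\]
For $0<j<p$, Lemma \ref{count} shows that $\dim\omega_{ju}$ is $1$ if $j\in J$ and $0$ otherwise. For $j\in J$ let $\alpha_j$ span $\omega_{ju}$, where $\alpha_1$ is the generator already chosen. By Remark \ref{one-dimensional},
\[v(\alpha_j)=(\{j\delta_1\},\{-j\delta_2\},j\delta_3),\qquad v_P(\alpha_j)=1\quad(P\ne P_1,P_2,P_3),\]
and we can write
\[\alpha_j=h_j\beta_j\qquad(h_j\in R,\ \beta_j\in B).\]
We choose this factorization so that $v_3(h_j)=0$ whenever such a choice is possible. Note that $\deg h_j\preceq ju$. The next two lemmas restrict the coincidences among the $\beta_j$.

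\begin{lem}\label{half}
The generators $\beta_j$ with $j\in J$ and $j\le(p+1)/2$ are distinct. Consequently, at least two integers in $[1,(p+1)/2]$ do not belong to $J$, and $q<p$.
\end{lem}

\begin{proof}
Suppose that $\beta_i=\beta_j$ with $i<j\le(p+1)/2$. Then $\deg(h_ih_j)\preceq pu$. By Lemma \ref{key} there is $P\in S$ with $v_P(h_i)=v_P(h_j)=0$. But
\[v_P(h_j)-v_P(h_i)\equiv(j-i)D_P\not\equiv0\pmod{\mathbb Z}.\]
This proves the first assertion. The rest follows from \eqref{assumption}.
\end{proof}

\begin{lem}\label{sharing}
Suppose that $q_2\ge p$. Then $S=\{P_2,P_3\}$, and the following statements hold.
\begin{enumerate}
\item If $h\in R$ is a function with $\deg h\preceq(p-q)u$, then $v_2(h)\le1/p$.
\item Suppose that $\beta_i=\beta_j=\beta$, where $i<j$ and $i\le p-q$. Then
\[j=i+q,\qquad v_2(h_i)=\frac1p,\qquad v_3(h_i)=v_2(h_j)=0,\qquad v_3(h_j)>0.\]
Moreover, the function $\varphi(t)=(L_2-\DD_2)(\deg\beta+tu)$ satisfies
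\[\varphi(t)<\Bigl(1-\frac t{p-j}\Bigr)v_2(\alpha_j)\qquad(0\le t<p-j).\]
\item The generators $\beta_j$ with $j\in J$ and $j<p-q$ are distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Here $|J|\ge(p-1)/2>r$, so $|S|\ge2$ by Lemma \ref{count}. Since $q<p$, we have $P_1\notin S$. Hence $S=\{P_2,P_3\}$, and Proposition \ref{three points} gives
\[\delta_2=\frac ap=\delta_1+\frac1{pq},\qquad\delta_3=\frac1p,\qquad aq\equiv1\pmod p.\]
For $j\in J$ it follows that
\begin{equation}\label{v2}
v_2(\alpha_j)=\{(p-j)\delta_2\}=\{(p-j)\delta_1\}+\frac{p-j}{pq}.
\end{equation}
Since $qD\sim-\frac1pP_2+\frac qpP_3$, there is a function $g$ of degree $qu$ with
\[v(g)=\Bigl(0,-\frac1p,\frac qp\Bigr),\qquad v_P(g)=0\quad(P\ne P_1,P_2,P_3).\]

(1) We have $\deg(gh)\preceq pu$, and $v_P(gh\eta)>0$ for $P\ne P_2$. By Lemma \ref{key}(1), $v_2(h)-1/p=v_2(gh\eta)\le0$.

(2) We have $v_3(h_j)=v_3(h_i)+(j-i)/p>0$. Thus Lemma \ref{key}(2), applied to $h_j$, gives $v_2(h_j)=0$ and $\varphi(p-j)=0$. It follows that $v_2(h_i)\equiv(j-i)a/p\pmod{\mathbb Z}$. So $v_2(h_i)$ is a positive multiple of $1/p$, and it equals $1/p$ by (1). Hence $(j-i)a\equiv1\pmod p$, that is, $j-i=q$. Lemma \ref{key}(2), applied to $h_i$, gives $v_3(h_i)=0$. Finally, $\varphi$ is convex, $\varphi(p-j)=0$, and
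\[\varphi(0)=v_2(\beta)-\uv_2(\beta)<v_2(\beta)=v_2(\alpha_j).\]
This gives the inequality for $\varphi$.

(3) Suppose that $\beta_i=\beta_j=\beta$ with $i<j<p-q$. We claim that $g\beta\in\omega$. Its degree lies in $\Sigma^\circ$. For $P\ne P_2$ we have $\uv_P(g)\ge0$, so $\uv_P(g\beta)>0$. By (2) and \eqref{v2},
\[\uv_2(g\beta)=v_2(\alpha_j)-\frac1p-\varphi(q)>\frac q{p-j}\,v_2(\alpha_j)-\frac1p\ge0.\]
This proves the claim.

Hence there are a function $h'\in R$ and a generator $\beta'\in B$ such that $h'\beta'$ has the same degree as $g\beta$. As $j=i+q$, the product $h_ih'\beta'$ is a non-zero element of $\omega_{ju}$. After scaling $h'$, we have $\alpha_j=(h_ih')\beta'$. Since $v_2(h_ih')\ge1/p$, Lemma \ref{key}(2) gives $v_3(h_ih')=0$. But $v_3(h_j)>0$, which contradicts our choice of the factorization of $\alpha_j$.
\end{proof}

\begin{thm}\label{generators}
Let $p\ge7$. If $R(\PP,\DD)$ satisfies \eqref{rat} and is not $F$-rational, then every set of homogeneous generators of its canonical module has at least $(p-1)/2$ elements.
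\end{thm}

\begin{proof}
Otherwise we are in the situation \eqref{assumption}. There are three cases.

\medskip\noindent
{\bf Case 1.} Suppose that $q_2<p$.

Then $S=\{P_3\}$ and $\delta_3=1/p$. By Lemma \ref{key}, $v_3(h_j)=0$ for all $j\in J$. Hence $v_3(\beta_j)=j/p$, and all the $\beta_j$ are distinct. By \eqref{neighbor}, $aq_1\equiv1$ and $aq_2\equiv-1\pmod p$. Thus $q_1+q_2=p$ and $q_2>p/2$, so
\[r\ge|J|\ge p-2-\lfloor p/q\rfloor.\]
If $q\ge3$, the right side is at least $(p-1)/2$, because $p\ge7$. Therefore $q=2$, $r=|J|=(p-3)/2$ and $B=\{\beta_j\mid j\in J\}$. In particular, $\alpha_1$ is the only member of $B$ with $v_3\le1/p$.

By \eqref{neighbor} we have $a=(p+1)/2$ and
\[D\sim\frac12P_1-\Bigl(\frac12+\frac1{2(p-2)}\Bigr)P_2+\frac1pP_3.\]
Since $p+1<2(p-2)$, we find $\deg\lceil(p+1)D\rceil=2$. So $\omega_{(p+1)u}$ is spanned by a form $\gamma$ with $v_3(\gamma)=1/p$. By Remark \ref{one-dimensional}, $\gamma$ is a multiple of a member of $B$, which must be $\alpha_1$. Hence $R_{pu}\ne0$. This is impossible, since $\deg\lfloor pD\rfloor=(a-1)-(a+1)+1=-1$.

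\medskip\noindent
{\bf Case 2.} Suppose that $q_2\ge p$ and $q\ge3$.

By Lemma \ref{half} we have $2q\le(p+1)/2$, that is, $p\ge4q-1$. Hence $p(q-2)\ge(4q-1)(q-2)>2q^2-3q$, which is equivalent to $p-q-p/q>(p-3)/2$. By Lemma \ref{sharing}(3),
\[r\ge|J\cap[1,p-q-1]|=p-q-\lfloor p/q\rfloor>\frac{p-3}2.\]
This contradicts \eqref{assumption}.

\medskip\noindent
{\bf Case 3.} Suppose that $q_2\ge p$ and $q=2$.

Then $J=\{1,3,\dots,p-2\}$, and by \eqref{v2},
\[v(\alpha_j)=\Bigl(\frac12,\frac{p-j}{2p},\frac jp\Bigr).\]
Lemma \ref{sharing}(3) and \eqref{assumption} give $B=\{\beta_1,\beta_3,\dots,\beta_{p-4}\}$. So $\beta_{p-2}$ is one of these, and Lemma \ref{sharing}(2) shows that $\beta_{p-2}=\beta_{p-4}$. Call this generator $\beta$, and let $b$ be its degree. By the same lemma, and since $\beta$ divides $\alpha_{p-2}$, we have
\[v_1(\beta)\le\frac12,\qquad v_2(\beta)=\frac1p,\qquad v_3(\beta)=\frac{p-4}p,\qquad\varphi(1)<\frac1{2p},\]
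and $v_P(\beta)\le1$ at all other points.

We construct an element of $\omega$ which is not generated by $B$. Let $\Theta$ be a rational section of $\omega_{\PP}^{\otimes3}$ with divisor $-2(P_1+P_2+P_3)$. Then
\[\gamma=\alpha_1^2\beta^2/\Theta\]
is a form of degree $2(b+u)\in\Sigma^\circ$. From the values of $v_P(\alpha_1)$ we obtain
\begin{equation}\label{gamma}
v_P(\gamma)=2v_P(\beta)-c_P,\qquad\uv_P(\gamma)\ge2\uv_P(\beta)-c_P,
\end{equation}
where $(c_1,c_2,c_3)=(0,\frac1p,1-\frac2p)$ and $c_P=1$ at all other points. In particular,
\[v_2(\gamma)=\frac1p,\qquad v_3(\gamma)=\frac{p-6}p,\qquad v_P(\gamma)\le1\text{ for all }P.\]

We claim that $\uv_P(\gamma)>0$ for all $P$. At $P_1$ this follows from \eqref{gamma}. At $P_2$ we have $\uv_2(\gamma)=1/p-2\varphi(1)>0$. For the remaining points, put $y_P=1-\uv_P(\beta)$. All the $y_P$ are non-negative, and
\[\sum_Py_P=2-\deg\DD(b)<2,\qquad y_1\ge\frac12,\qquad y_2\ge1-\frac1p,\qquad y_3\ge\frac4p.\]
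Hence $y_3<\frac12+\frac1p$, and $y_P<\frac12$ for $P\ne P_1,P_2,P_3$. The claim now follows from \eqref{gamma}.

By Remark \ref{one-dimensional}, $\gamma\in R\beta_j$ for some odd $j\le p-4$. We cannot have $j=p-4$, because $v_3(\gamma)<v_3(\beta)$. For $j\le p-6$, Lemma \ref{sharing}(1) gives
\[v_2(\beta_j)=v_2(\alpha_j)-v_2(h_j)\ge\frac3p-\frac1p>v_2(\gamma).\]
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\OO_{X,x}$, where $X$ has an action of a torus $T$ of complexity one. By Sumihiro's theorem \cite{Su}, $x$ has an invariant affine neighborhood, so we may assume that $X$ is affine. Inverting a homogeneous element which vanishes on $\overline{Tx}\setminus Tx$ but not at $x$, we may also assume that $Tx$ is closed. Write $X=\Spec R(C,\DD)$ by Theorem \ref{AH}.

If $C$ is affine, then $X=\widetilde X$ is $F$-rational. Otherwise, Proposition \ref{rational} shows that $C\cong\PP$, that \eqref{rat} holds, and that the canonical module is generated by $r(A)<(p-1)/2$ homogeneous elements. Hence $X$ is $F$-rational by Theorem \ref{generators}.
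\end{proof}

\section{Non-$F$-rational rings of prescribed multiplicity}

In this section we prove Theorem \ref{main2}. We start from two known surface singularities.

\begin{ex}\label{surfaces}
Let $R=\bigoplus_{j\ge0}H^0(\PP,\OO(\lfloor jD\rfloor))t^j$ in one of the following situations.
\begin{enumerate}
\item[(a)] $p$ is odd and $D=\frac12P_1-\frac{p+1}{2p}P_2+\frac1pP_3$. This is \cite[Example 4.6]{Sh}, a rational singularity of multiplicity $e=(p+1)/2$.
\item[(b)] $p\le5$ and $D=\frac12P_1-\frac23P_2+\frac15P_3$. This is the rational double point $k[x,y,z]/(x^2+y^3+z^5)$ of type $E_8$, with $e=2$.
\end{enumerate}
In both situations $\deg\lceil D\rceil=2$ and $\deg\lceil pD\rceil=1$. Thus
\begin{equation}\label{bad}
W(D)\ne0\quad\text{and}\quad W(pD)=0,
\end{equation}
and $R$ is not $F$-rational. By Remark \ref{type}, the type is $(p-1)/2$ in (a) and $1$ in (b). Hence the inequality in Theorem \ref{main} is sharp.
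\end{ex}

\begin{lem}\label{valuation}
Let $R$ be as in Example \ref{surfaces}, with homogeneous maximal ideal $\mathfrak m$. There is a discrete valuation $\mu$ of its fraction field with the following properties.
\begin{enumerate}
\item $\mathfrak m^i=\{h\in R\mid\mu(h)\ge ie\}$ for all $i\ge0$.
\item For every integer $m\ge e$, there is a homogeneous $h\in R$ with $\mu(h)=m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the fundamental cycle of the minimal resolution. In (a) it is computed in \cite[Example 4.6]{Sh}. The central curve is a $(-2)$-curve with coefficient $p$. The three branches, read from the center, have self-intersection numbers
\[(-2),\qquad(-2,-e),\qquad(-2,\dots,-2),\]
and their coefficients in $Z$ are $(e)$, $(e,1)$ and $(p-1,\dots,1)$. Let $E$ be the curve forming the first branch. In (b), let $E$ be the end of the longest branch of the $E_8$ graph.

In both situations $Z\cdot E=-1$, the coefficient of $E$ in $Z$ is $e$, and $Z\cdot E'=0$ for every other exceptional curve $E'$. Put $\mu=\ord_E$.

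(1) By \cite{Ar}, $\mathfrak m^i$ consists of the elements $h$ such that the exceptional part $Z_h$ of $\dv h$ is at least $iZ$. Suppose that $\mu(h)\ge ie$. Then $Z_h-iZ$ has non-negative coefficient at $E$ and non-positive intersection with every other exceptional curve. By negative definiteness it is effective. The other inclusion is clear.

(2) The curve $E$ is the end of a chain of $l-1$ curves of self-intersection $-2$, lying over a point $P$ with $D_P=1/l$. Here $l=2$ in (a) and $l=5$ in (b). We have $R_{lm}\ne0$ for $m\ge e$. Indeed, in (a),
\[\deg\lfloor2mD\rfloor=\lfloor2m/p\rfloor-\lceil m/p\rceil\ge0,\]
and in (b) the elements $y$ and $x$ have degrees $10$ and $15$. Choose $h\in R_{lm}$ which generates $\OO(\lfloor lmD\rfloor)$ at $P$. Then $h$ has order $lm$ along the central curve, and the strict transform of $\dv h$ does not meet the chain. Since $\dv h$ has intersection number zero with each curve of the chain, the orders of $h$ along these curves are $(l-1)m,\dots,2m,m$. Hence $\mu(h)=m$.
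\end{proof}

\begin{prop}\label{examples}
Let $R$ be as in Example \ref{surfaces}. Let $m\ge e$, let $h\in R$ be homogeneous with $\mu(h)=m$, and let $n\ge2$ be an integer with $ne\ge m$. Then the local ring at the origin of
\[R'=R[z_1,\dots,z_n]/(z_1\cdots z_n-h)\]
is a rational singularity of complexity one, of dimension $n+1$ and multiplicity $m$, which is not $F$-rational.
\end{prop}

\begin{proof}
The ring $R'$ is Cohen--Macaulay of dimension $n+1$. It is free over $R$, with basis the monomials $z^c$ such that $\min_ic_i=0$. It is smooth outside the fiber over $\mathfrak m$ and the loci $z_i=z_j=0$ with $i\ne j$, all of which have codimension two. Hence $R'$ is normal. It is a domain, since it admits a positive grading.

The ring $R'$ is graded by the lattice
\[M=(\mathbb Z\oplus\mathbb Z^n)/\mathbb Z(-\deg h,1,\dots,1)\]
of rank $n$, its degrees generate $M$, and $R'_0=k$. Thus $R'=R(\PP,\DD)$ for some $\DD$. Each element of $M$ has a unique representative $(j,c)$ with $\min_ic_i=0$, and $R'_{(j,c)}=R_jz^c$. Applying this to all multiples of $(j,c)$, we see that $(j,c)\in\Sigma$ exactly when $j\ge0$, and that $\DD(j,c)\sim jD$ in this case. So $\DD$ satisfies \eqref{rat}, and the origin is a rational singularity by Proposition \ref{rational}.

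The degree $(1,0)$ is a combination of all the generators $(1,0),\deg z_1,\dots,\deg z_n$ of $\Sigma$ with positive coefficients, so it lies in $\Sigma^\circ$. By \eqref{bad} and Proposition \ref{criterion}, the local ring at the origin is not $F$-rational.

It remains to compute the multiplicity. Let $(A,\mathfrak M)$ be the local ring of $R[z_1,\dots,z_n]$ at the origin. Extend $\mu$ to $A$ by
\[\mu\Bigl(\sum_cf_cz^c\Bigr)=\min_c\bigl(\mu(f_c)+e(c_1+\dots+c_n)\bigr).\]
By Lemma \ref{valuation}, $\mathfrak M^i=\{f\in A\mid\mu(f)\ge ie\}$ for all $i$. Hence $\mu$ is the only Rees valuation of $\mathfrak M$. By Rees's theorem on degree functions \cite{Re}, the function $f\mapsto e(A/fA)$ on $\mathfrak M\setminus\{0\}$ is a fixed linear combination of the Rees valuations of $\mathfrak M$. Since $e(A/z_1A)=e=\mu(z_1)$, this function is $\mu$. The multiplicity of $R'$ at the origin is therefore $\mu(z_1\cdots z_n-h)=\min\{ne,m\}=m$.
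\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Condition (2) implies (1) by Theorem \ref{main} and Remark \ref{type}. Suppose that (2) fails. If $p$ is odd and $p\le2m-1$, take $R$ from Example \ref{surfaces}(a). Otherwise $p=2$ or $(p,m)=(5,2)$, and we take $R$ from Example \ref{surfaces}(b). In each case $m\ge e$, so Proposition \ref{examples} shows that (1) fails. If moreover $m\le p+1$, then $m\le2e$, and every $n\ge2$ is allowed in Proposition \ref{examples}.
\end{proof}

\begin{rem}\label{complexity two}
The following variant of \cite[Remark 4.8]{Sh} shows that there is no bound in complexity two. In any characteristic, let $f(x,y,z)$ be a cubic form defining a supersingular elliptic curve, and consider the graded hypersurface $f+w^{3p+1}=0$. It has an isolated singularity of multiplicity $3$ and type $1$. Blowing up the singular point is crepant and lowers the exponent of $w$ by $3$. After $p$ steps we reach a crepant resolution, so the singularity is rational. On the other hand, supersingularity gives $(f+w^{3p+1})^{p-1}\in(x^p,y^p,z^p,w^p)$. By Fedder's criterion \cite{Fe} the singularity is not $F$-pure. Being Gorenstein, it is not $F$-rational.
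\end{rem}

\begin{thebibliography}{HaWr}

\bibitem[AIS]{AIS} P. Achinger, N. Ilten and H. S\"u\ss, \emph{$F$-split and $F$-regular varieties with a diagonalizable group action}, J. Algebraic Geom. 26 (2017), 603--654.

\bibitem[AH]{AH} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006), 557--607.

\bibitem[Ar]{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Fe]{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[FW]{FW} R. Fedder and K.-i. Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, in Commutative algebra (Berkeley, 1987), Springer, 1989, 227--245.

\bibitem[H]{H} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

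\bibitem[HW]{HW} N. Hara and K.-i. Watanabe, \emph{The injectivity of Frobenius acting on cohomology and local cohomology modules}, Manuscripta Math. 90 (1996), 301--315.

\bibitem[HaWr]{HaWr} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, fifth edition, Oxford University Press, 1979.

\bibitem[La]{La} K. Langlois, \emph{Polyhedral divisors and torus actions of complexity one over arbitrary fields}, J. Pure Appl. Algebra 219 (2015), 2015--2045; arXiv:1207.0208.

\bibitem[LS]{LS} A. Liendo and H. S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013), 105--130.

\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. 28 (1981), 97--116.

\bibitem[MS]{MS} V. B. Mehta and V. Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. 1 (1997), 249--271.

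\bibitem[MoS]{MoS} D. R. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984), 15--20.

\bibitem[Re]{Re} D. Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. 57 (1961), 1--7.

\bibitem[ST]{ST} K. Schwede and K. Tucker, \emph{A survey of test ideals}, in Progress in commutative algebra 2, de Gruyter, 2012, 39--99.

\bibitem[Sh]{Sh} K. Shibata, \emph{$F$-rationality of two-dimensional graded rings with a rational singularity}, arXiv:2012.11090.

\bibitem[Sm]{Sm} K. E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997), 159--180.

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Wh]{Wh} G. K. White, \emph{Lattice tetrahedra}, Canad. J. Math. 16 (1964), 389--396.

\end{thebibliography}

\end{document}
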